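\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{geometry}
\usepackage{hyperref}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\p}{\partial}
\newcommand{\ep}{\epsilon}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\co}{\mathrm{co}}
\newcommand{\we}{\langle\eta\rangle}
\newcommand{\ol}{\overline}

\begin{document}

\title[Prandtl ansatz for MHD boundary layer]{A short proof of the Prandtl ansatz for MHD boundary layer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Liu, Xie and Yang justified the Prandtl expansion for the two-dimensional MHD system near a no-slip, perfectly conducting wall along which the initial magnetic field does not vanish. This paper gives a shorter proof of their theorem. It needs no boundary layer equation beyond the leading one, and rests on a single linear energy inequality, applied to the remainder and to its first conormal derivatives. Under the same hypotheses, the $L^\infty$ error is shown to be $O(\ep^{1/2})$ in place of $O(\ep^{3/8-\sigma})$.
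\end{abstract}

\maketitle

\section{Introduction and Main Results}

A conducting fluid with small viscosity and resistivity is expected to obey ideal magnetohydrodynamics (MHD), except in a thin layer along the wall. We study this question in $\Omega=\mathbb T\times\mathbb R_+$ for the system
\begin{equation}\label{mhd}
\begin{cases}
\p_t\bu^\ep+\bu^\ep\cdot\nabla\bu^\ep-\bH^\ep\cdot\nabla\bH^\ep+\nabla p^\ep=\mu\ep\Delta\bu^\ep,\\
\p_t\bH^\ep+\bu^\ep\cdot\nabla\bH^\ep-\bH^\ep\cdot\nabla\bu^\ep=\kappa\ep\Delta\bH^\ep,\\
\nabla\cdot\bu^\ep=\nabla\cdot\bH^\ep=0,
\end{cases}
\end{equation}
with velocity $\bu^\ep=(u^\ep,v^\ep)$, magnetic field $\bH^\ep=(h^\ep,g^\ep)$, total pressure $p^\ep$ and constants $\mu,\kappa>0$. The data do not depend on $\ep$, and the wall is no-slip and perfectly conducting:
\begin{equation}\label{bc}
(\bu^\ep,\bH^\ep)|_{t=0}=(\bu_0,\bH_0)=(u_0,v_0,h_0,g_0),\qquad (u^\ep,v^\ep,\p_yh^\ep,g^\ep)|_{y=0}=0.
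\end{equation}
For $\ep=0$ only the conditions on the normal components survive. Prandtl's theory predicts that the other two are restored by profiles depending on $\eta=y/\sqrt\ep$.

We recall some earlier work. Without magnetic field, the layer equations are well posed for monotone data \cite{OS,AWXY,MW}. The expansion itself holds for analytic data \cite{SC}, for vorticity initially away from the wall \cite{M}, and for Gevrey perturbations of concave shear layers \cite{GMM}, while in Sobolev spaces it meets instabilities \cite{G}. A tangential magnetic field stabilizes the layer \cite{GP,LXY1}. Liu, Xie and Yang solved the MHD layer equations in Sobolev spaces in \cite{LXY1}, and justified the expansion in \cite{LXY2} with an $L^\infty$ error $O(\ep^{3/8-\sigma})$. Their method was adapted to steady flows in \cite{LYZ}. Li and Xie \cite{LX} extended it to variable density, and reached the rate $\ep^{1/2}$ for data in $H^{72}$ by expanding to second order.

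The following theorem has the hypotheses of \cite[Theorem 1.1]{LXY2} and contains its conclusion.

\begin{thm}\label{main}
Let $m\ge36$ be an integer, and let $(\bu_0,\bH_0)\in H^m(\Omega)$ have the following properties.
\begin{enumerate}[i)]
\item Both fields are divergence free, and $(u_0,v_0,g_0)|_{y=0}=0$.
\item For some $\ep_0\in(0,1]$ and all $\ep\in[0,\ep_0]$, the time derivatives at $t=0$ computed from \eqref{mhd} satisfy
\[
\p_t^i(u^\ep,v^\ep,g^\ep)(0)|_{y=0}=0,\qquad\p_t^{i-1}\p_yh^\ep(0)|_{y=0}=0,\qquad 1\le i\le[m/2]-3.
\]
\item $h_0(x,0)\ge\delta_0$ for a constant $\delta_0>0$.
\end{enumerate}
Then there are $T_*,C>0$, an ideal MHD flow $(\bu^0,\bH^0)\in C([0,T_*];H^m)$ with the same data and $(v^0,g^0)|_{y=0}=0$, and a continuous boundary layer profile $(u_b,v_b,h_b,g_b)$, all independent of $\ep$, such that for $0<\ep\le\ep_0$ the problem \eqref{mhd}--\eqref{bc} has a solution on $[0,T_*]$ with
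\begin{equation}\label{rate}
\sup_{0\le t\le T_*}\Big\|(\bu^\ep,\bH^\ep)-(\bu^0,\bH^0)-\big(u_b,\sqrt\ep\,v_b,h_b,\sqrt\ep\,g_b\big)\Big(t,x,\frac y{\sqrt\ep}\Big)\Big\|_{L^\infty(\Omega)}\le C\ep^{1/2}.
\end{equation}
\end{thm}

\begin{rem}
Like \cite{LXY2}, we quote three existence results: for the ideal flow, for the leading order layer, and for \eqref{mhd}--\eqref{bc} with $\ep$ fixed. They supply the three terms in \eqref{rate}. Everything needed to compare these terms is proved below, and no statement of \cite{LXY2} is used.
\end{rem}

Let us explain what is borrowed and where the proof becomes shorter. The cancellation of the singular stretching terms by means of the magnetic stream function is due to \cite{LXY1,LXY2}; it uses a good unknown in the sense of Alinhac \cite{Al}. Our quadratic energy is also, up to the choice of coefficients, that of \cite{LXY2}. There are two changes.

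First, \cite{LXY2} replaces the good unknown by one with solenoidal velocity, and computes the whole transformed nonlinear system. To remove the pressure, however, it is enough that the \emph{multiplier} be solenoidal. We keep the good unknown, use it only for the linear problem, and leave the diffusion in the original variables.

Second, the estimates in \cite{LXY2} lose a factor $\ep^{1/2}$ with each derivative in $t$ or $x$. We add a divergence preserving version of $y\p_y$ to these derivatives, and then nothing is lost. As a result, an approximate solution with error $O(\ep^{3/4})$ suffices. The first order layer, which requires solving a linearized Prandtl system, is no longer needed. Neither are the pressure layer and the energy estimates for second derivatives. Conormal derivatives are a standard tool for inviscid limits, see \cite{MR}. The field $y\p_y$, and the recovery of $\p_y^2$ from the equation, also appear in \cite{LX}.

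Section 2 builds the approximate solution, and Section 3 estimates the remainder and proves Theorem \ref{main}. The appendices contain the computation of the error and two elementary inequalities.

\section{Construction of approximate solution}

We write $U=(\bu,\bH)=(u,v,h,g)$, and likewise with indices. Set
\[
J(\bu,\bH)=(\bH,\bu),\qquad B(\bu,\bH)=(\mu\bu,\kappa\bH),\qquad Q(U,W)=(u-hJ)\p_xW+(v-gJ)\p_yW.
\]
The evolution equations in \eqref{mhd} become
\[
\p_tU^\ep+Q(U^\ep,U^\ep)+(\nabla p^\ep,0)=\ep B\Delta U^\ep .
\]
We call $U\in H^2(\Omega)$ \emph{admissible} if $\nabla\cdot\bu=\nabla\cdot\bH=0$ and $(u,v,\p_yh,g)|_{y=0}=0$.

The norm and inner product of $L^2(\Omega)$ are $\|\cdot\|$ and $(\cdot,\cdot)$. A bar denotes the trace on $\{y=0\}$, $\nabla^\perp=(\p_y,-\p_x)$, and $\we=1+\eta$. The constants $C,c>0$, and those implied by $\lesssim$ and $\simeq$, do not depend on $\ep$. With $\omega(y)=\tanh y$, put
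\[
(D_0,D_1,D_2,D_3)=(1,\p_t,\p_x,\omega\p_y),\qquad \|f\|_\co=\sum_{i=0}^3\|D_if\|.
\]
Let $X^k=\bigcap_{j\le k}W^{j,\infty}(0,T;H^{k-j}(\Omega))$. The time $T>0$ will be decreased finitely many times, independently of $\ep$. Finally, $\PP$ is the orthogonal projection onto divergence free fields tangent to the wall, applied to $\bu$ and $\bH$ separately. Its kernel consists of gradients, and it is bounded on every $H^k(\Omega)$.

\subsection{Zeroth-order inner flow}

The local theory of ideal MHD \cite{Se} gives the following.

\begin{prop}
For divergence free data $U_0\in H^m(\Omega)$, $m\ge3$, tangent to the wall, the problem
\begin{equation}\label{ideal}
\p_tU^0+Q(U^0,U^0)+(\nabla p^0,0)=0,\qquad \PP U^0=U^0,\qquad U^0(0)=U_0
\end{equation}
has, for some $T>0$, a solution $U^0\in C([0,T];H^m)\cap X^m$ with $\nabla p^0\in X^{m-1}$.
\end{prop}

On the wall, $\ol{U^0}=(\ol{u^0},0,\ol{h^0},0)$ satisfies
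\begin{equation}\label{bern}
\p_t\ol{U^0}+(\ol{u^0}-\ol{h^0}J)\p_x\ol{U^0}=-(\p_x\ol{p^0},0,0,0).
\end{equation}

\subsection{Zeroth-order boundary layer}

With $W^p=(u^p,0,h^p,0)(t,x,\eta)$, the MHD layer equations are
\begin{equation}\label{prandtl}
\begin{cases}
\p_tW^p+(u^p-h^pJ)\p_xW^p+(v^p-g^pJ)\p_\eta W^p-B\p_\eta^2W^p=-(\p_x\ol{p^0},0,0,0),\\
(v^p,g^p)=-\int_0^\eta\p_x(u^p,h^p)\,d\eta',\qquad (u^p,\p_\eta h^p)|_{\eta=0}=0,\\
\lim_{\eta\to\infty}W^p=\ol{U^0},\qquad W^p|_{t=0}=\ol{U^0}|_{t=0}.
\end{cases}
\end{equation}
For such initial data, which do not depend on $\eta$, \cite[Theorem 1.1]{LXY1} gives the following.

\begin{prop}
Let $n\ge5$ and $l\ge0$. Assume \eqref{bern}, $\ol{h^0}|_{t=0}\ge\delta_0$, the compatibility conditions for \eqref{prandtl} up to order $n$, and $\p_t^i(\ol{u^0},\ol{h^0},\ol{p^0})\in L^\infty(0,T;H^{2n+2-i}(\mathbb T))$ for $i\le2n+2$. Then, after decreasing $T$, \eqref{prandtl} has a solution with $\we^l\p_{tx\eta}^\alpha(W^p-\ol{U^0})\in L^\infty(0,T;L^2)$ for $|\alpha|\le n$.
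\end{prop}

We take $n=l=10$ and normalize $\ol{p^0}$ to have mean zero. The traces are regular enough because $m\ge36$. By \eqref{bern}, the formal time derivatives of $W^p$ at $t=0$ are those of $\ol{U^0}$. Compatibility therefore means $\p_t^i\ol{u^0}|_{t=0}=0$, and this holds for $i\le15$ by i) and by ii) with $\ep=0$.

The profile in Theorem \ref{main} and its fluxes are defined by
\[
(u_b,h_b)=(u^p-\ol{u^0},h^p-\ol{h^0}),\qquad (v_b,g_b)=\int_\eta^\infty\p_x(u_b,h_b)\,d\eta',\qquad (d_u,d_h)=\int_0^\infty(u_b,h_b)\,d\eta.
\]
They vanish at $t=0$. Sobolev embedding and the second line of \eqref{prandtl} give
\begin{gather}
|\p^\alpha_{tx\eta}(u_b,v_b,h_b,g_b)|\lesssim\we^{-9},\qquad|\alpha|\le7,\label{decay}\\
(v^p,g^p)=-\eta\,\p_x(\ol{u^0},\ol{h^0})-\p_x(d_u,d_h)+(v_b,g_b).\label{vp}
\end{gather}
Integrating the equation for $h^p$ from the wall yields $\p_t\int_0^\eta h^p\,d\eta'+v^ph^p-u^pg^p=\kappa\p_\eta h^p$. Insert \eqref{vp} and let $\eta\to\infty$. The terms linear in $\eta$ cancel by \eqref{bern}, and there remains
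\begin{equation}\label{flux}
\p_td_h+\ol{u^0}\,\p_xd_h-\ol{h^0}\,\p_xd_u=0 .
\end{equation}

\subsection{First-order inner flow}

The traces of $v_b$ and $g_b$ are cancelled by a linearized ideal flow. Let $\cL^0W=\p_tW+Q(U^0,W)+Q(W,U^0)$.

\begin{prop}
There are a pair of divergence free fields $U^1\in X^8$ and a pressure $p^1$ such that
\[
\cL^0U^1+(\nabla p^1,0)=0,\qquad(\ol{v^1},\ol{g^1})=-\p_x(d_u,d_h),\qquad U^1(0)=0.
\]
\end{prop}

\begin{proof}
The pair $U^*=(\nabla^\perp(d_ue^{-y}),\nabla^\perp(d_he^{-y}))\in X^9$ has the required initial and boundary values. We first find $W=\PP W$ with $W(0)=0$ and $\PP\cL^0(U^*+W)=0$. Following a device familiar from the Euler equations, cf.\ \cite{KL}, consider
\begin{equation}\label{aux}
\p_tW+Q(U^0,W)=(1-\PP)Q(U^0,\PP W)-\PP Q(\PP W,U^0)-\PP\cL^0U^*,\qquad W(0)=0.
\end{equation}
The left side transports the sum and the difference of the two fields in $W$ along $\bu^0\mp\bH^0$, which are tangent to the wall. The Lie bracket of two divergence free tangent fields $\mathbf a,\mathbf b$ is again such a field, so $(1-\PP)(\mathbf a\cdot\nabla\mathbf b)=(1-\PP)(\mathbf b\cdot\nabla\mathbf a)$. Hence the right side is a bounded affine function of $W\in H^8$, and Picard iteration along characteristics gives a solution $W\in C([0,T];H^8)$.

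The part $W'=(1-\PP)W$ solves $\p_tW'+(1-\PP)Q(U^0,W')=0$. Since $(Q(U^0,W'),W')=0$, it vanishes. Thus \eqref{aux} says that $U^1=U^*+W$ satisfies $\PP\cL^0U^1=0$, and it also gives $U^1\in X^8$.

Both fields in $\cL^0U^1$ are therefore gradients, and the first defines $-\nabla p^1$. The second equals
\[
\p_t\bH^1+\nabla^\perp(v^0h^1-u^0g^1+v^1h^0-u^1g^0).
\]
It is divergence free, and its normal trace is $-\p_x$ of the left side of \eqref{flux}. So it lies in both the range and the kernel of $\PP$, and is zero.
\end{proof}

\subsection{The approximate solution}

Put $U^e=U^0+\sqrt\ep\,U^1$ and $p^a=p^0+\sqrt\ep\,p^1$. The remaining boundary values are removed by explicit terms:
\[
u^\ell=u_b-\sqrt\ep\,\ol{u^1}\,\p_\eta(\eta e^{-\eta}),\qquad
h^\ell=h_b-\sqrt\ep\,\ol{\p_yh^e}\,\p_\eta\big(\tfrac12\eta^2e^{-\eta}\big),\qquad
(v^\ell,g^\ell)=\int_\eta^\infty\p_x(u^\ell,h^\ell)\,d\eta'.
\]
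Since the derivatives of $U^0$ and $U^1$ up to order six are bounded,
\begin{equation}\label{corr}
\big|\p^\alpha_{tx\eta}(u^\ell-u_b,v^\ell-v_b,h^\ell-h_b,g^\ell-g_b)\big|\lesssim\sqrt\ep\,\we^{-9},\qquad|\alpha|\le4.
\end{equation}
The approximate solution and its error are
\begin{gather}
U^a=U^e+U^L,\qquad U^L=(u^\ell,\sqrt\ep\,v^\ell,h^\ell,\sqrt\ep\,g^\ell)(t,x,y/\sqrt\ep),\label{Ua}\\
R=\p_tU^a+Q(U^a,U^a)+(\nabla p^a,0)-\ep B\Delta U^a.\notag
\end{gather}

\begin{prop}\label{app}
$U^a$ is admissible and $U^a(0)=U_0$. With $\rho=\omega+\sqrt\ep$, on $[0,T]$ one has
\begin{gather}
|\p_y^j\p_{tx}^\alpha U^a|\lesssim\rho^{-j}\quad(j+|\alpha|\le2),\qquad |D_i(v^a,g^a)|\lesssim\omega\quad(0\le i\le3),\label{coef}\\
\|R\|_\co\lesssim\ep^{3/4}.\label{res}
\end{gather}
\end{prop}

\begin{proof}
The explicit terms have integral zero in $\eta$. Hence $(v^\ell,g^\ell)|_{\eta=0}=\p_x(d_u,d_h)$, and $\ol{v^a}=\ol{g^a}=0$. The divergence conditions and $\ol{u^a}=\ol{\p_yh^a}=0$ hold by construction. At $t=0$ all terms other than $U^0$ vanish, because $\ol{\p_yh_0}=0$ by ii).

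The first bound in \eqref{coef} follows from \eqref{decay}, \eqref{corr} and $\rho\le\min(2,\sqrt\ep\we)$. It implies the second, since $(v^a,g^a)$ vanishes on the wall and $\p_y(v^a,g^a)=-\p_x(u^a,h^a)$. The bound \eqref{res} is proved in Appendix \ref{appA}.
\end{proof}

\section{Estimates of the remainder and proof of the main theorem}

Let $\mathcal Y=H^1(0,T;L^2)\cap L^2(0,T;H^2)$. For fixed $\ep>0$, the classical two-dimensional theory \cite{DL,ST} provides a global solution of \eqref{mhd}--\eqref{bc}, with $U^\ep\in\mathcal Y$. By i) and by ii) with $i=1$, $U_0$ is admissible and $\p_tU^\ep(0)\in H^1$ satisfies the Dirichlet conditions in \eqref{bc}. Under this compatibility condition, parabolic regularity (cf.\ \cite{T}) gives $\p_tU^\ep\in\mathcal Y$ and $U^\ep\in L^2(0,T;H^3)$. These facts serve only to justify the computations below.

Define
\[
\cT=\p_t+\bu^a\cdot\nabla-J\,\bH^a\cdot\nabla,\qquad \cA U=\cT U+Q(U,U^a),\qquad\cL=\cA-\ep B\Delta .
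\]
The remainder $U=U^\ep-U^a$ is admissible and vanishes at $t=0$. With $p=p^\ep-p^a$ it solves
\begin{equation}\label{lin}
\cL U+(\nabla p,0)=F,
\end{equation}
where $F=-R-Q(U,U)$. In the next two subsections $F$ is an arbitrary source.

\subsection{Key linear estimate}

The only large term in $\cL U$ is $(v-gJ)\p_yU^a$. To cancel it, we use that the magnetic field dominates the velocity near the wall. Let $\theta=\min(\mu,\kappa)/(2\max(\mu,\kappa))$. Since $|U^a(t)-U_0|\lesssim t$, hypotheses i) and iii) allow us to fix $T$ and $y_0\le1$, independent of $\ep$, with
\[
h^a\ge\delta_0/2,\qquad|u^a|\le\theta\delta_0/2\qquad\text{for }t\le T,\ y\le y_0.
\]
Take a smooth $\chi(y)\in[0,1]$ equal to $1$ for $y\le y_0/2$ and to $0$ for $y\ge y_0$, and set
\[
u^\sharp=\chi u^a,\qquad h^\sharp=\chi h^a+(1-\chi)\delta_0,\qquad a=u^\sharp/h^\sharp,\qquad S=I-aJ,\qquad N=(\nabla^\perp u^\sharp,\nabla^\perp h^\sharp).
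\]
Then $h^\sharp\ge\delta_0/2$ and $|a|\le\theta\le\frac12$, so that
\begin{equation}\label{pos}
S\xi\cdot\xi\simeq|\xi|^2,\qquad B\xi\cdot S\xi\ge\tfrac12\min(\mu,\kappa)|\xi|^2,\qquad\xi\in\mathbb R^4.
\end{equation}
For $y\le y_0/2$ we have $h^\sharp=h^a$ and $N=\p_yU^a$, while $N=0$ for $y\ge y_0$. Hence \eqref{coef} gives
\begin{equation}\label{N}
\begin{gathered}
|N|+|\cT N|+\sqrt\ep\,|\nabla N|\lesssim(y+\sqrt\ep)^{-1},\qquad |h^\sharp-h^a|\lesssim y,\\
|\p_yU^a-N|+|\p_th^\sharp|+|\bu^a\cdot\nabla h^\sharp|+|\bH^a\cdot\nabla h^\sharp|+|\cT S|+\sqrt\ep\,|\nabla S|\lesssim1 .
\end{gathered}
\end{equation}

For admissible $U$ let $\psi=\int_0^yh\,dy'$, so that $\bH=\nabla^\perp\psi$. The good unknown $V$ and the energy are
\begin{equation}\label{V}
\zeta=\psi/h^\sharp,\qquad V=U-\zeta N=\big(\bu-\zeta\nabla^\perp u^\sharp,\ h^\sharp\nabla^\perp\zeta\big),\qquad\mathcal E[U]=(SV,V).
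\end{equation}
The term of $\mathcal E$ containing $a$ is a weighted cross helicity, as in the energy--Casimir method \cite{HMRW}.

We shall use Hardy's inequality, $\|f/y\|\le2\|\p_yf\|$ when $\ol f=0$. Applied to $\psi$ it gives $\|V\|\lesssim\|U\|$. Applied to $\zeta$ it gives $\|\zeta/y\|\lesssim\|\nabla\zeta\|\lesssim\|V\|$, and so $\|U\|\lesssim\|V\|$. Therefore
\begin{equation}\label{equiv}
\mathcal E[U]\simeq\|V\|^2\simeq\|U\|^2,\qquad\|\zeta/y\|+\|\nabla\zeta\|\lesssim\|U\|.
\end{equation}

\begin{prop}\label{key}
Let $U\in\mathcal Y$ be an admissible solution of \eqref{lin} with $F\in L^2(0,T;L^2)$. Then
\[
\frac d{dt}\mathcal E[U]+c\,\ep\|U\|_{H^1}^2\le C\|U\|\big(\|U\|+\|F\|\big).
\]
\end{prop}

\begin{proof}
\textbf{Step 1: cancellation.} Write \eqref{lin} as
\begin{equation}\label{eqV}
\cT V+(\nabla p,0)-\ep B\Delta U=F-K,\qquad K=\cT(\zeta N)+Q(U,U^a).
\end{equation}
By the product rule,
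\[
K=k_1N-k_2JN+\zeta\,\cT N+(u-hJ)\p_xU^a+(v-gJ)(\p_yU^a-N),
\]
where $k_1=\p_t\zeta+\bu^a\cdot\nabla\zeta+v$ and $k_2=\bH^a\cdot\nabla\zeta+g$. The last three terms have norm $\lesssim\|U\|$, by \eqref{coef}, \eqref{N} and \eqref{equiv}.

The third component of \eqref{lin} is $\p_th+\p_y(v^ah-u^ag+h^av-g^au)=\kappa\ep\Delta h+F_3$. Integrate it from the wall, where $v^a,g^a,v,g$ and $\p_yh$ vanish:
\[
\p_t\psi+\bu^a\cdot\nabla\psi+h^av-g^au=\kappa\ep\Delta\psi+G,\qquad G=\int_0^yF_3\,dy'.
\]
Together with $\bH^a\cdot\nabla\psi=g^ah-h^ag$, this yields
\begin{align*}
h^\sharp k_1&=(h^\sharp-h^a)v+g^au-\zeta(\p_t+\bu^a\cdot\nabla)h^\sharp+\kappa\ep\Delta\psi+G,\\
h^\sharp k_2&=(h^\sharp-h^a)g+g^ah-\zeta\,\bH^a\cdot\nabla h^\sharp .
\end{align*}
Hence $|k_1|+|k_2|\lesssim y|U|+|\zeta|+\ep|\nabla U|+|G|$. Since $|N|\lesssim(y+\sqrt\ep)^{-1}$ and $\|G/y\|\le2\|F\|$, we obtain
\begin{equation}\label{K}
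\|K\|\lesssim\|U\|+\sqrt\ep\,\|\nabla U\|+\|F\|.
\end{equation}

\textbf{Step 2: the multiplier.} Take the inner product of \eqref{eqV} with $SV$. By \eqref{V}, the velocity part of $SV$ is
\[
\bu-\zeta\nabla^\perp u^\sharp-u^\sharp\nabla^\perp\zeta=\bu-\nabla^\perp(u^\sharp\zeta).
\]
It is divergence free and tangent to the wall, so the pressure drops out.

The matrices $S$ and $SJ$ are symmetric, and $\bu^a,\bH^a$ are divergence free and tangent to the wall. Thus
\[
(\cT V,SV)=\frac12\frac d{dt}\mathcal E[U]-\frac12\big((\cT S)V,V\big)\ge\frac12\frac d{dt}\mathcal E[U]-C\|U\|^2 .
\]

On the wall $\zeta=a=0$, so there $B\p_yU\cdot SV=B\p_yU\cdot U=0$. Moreover $\nabla(SV)-S\nabla U=(\nabla S)V-S\nabla(\zeta N)$ has norm $\lesssim\ep^{-1/2}\|U\|$, by \eqref{N} and \eqref{equiv}. Integration by parts and \eqref{pos} give
\[
-\ep(B\Delta U,SV)=\ep\big(B\nabla U,\nabla(SV)\big)\ge c\,\ep\|\nabla U\|^2-C\sqrt\ep\,\|\nabla U\|\|U\|.
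\]
The proposition follows from these bounds, \eqref{K} and Young's inequality.
\end{proof}

\subsection{Conormal derivatives}

Let $Z_i=D_i$ for $i=0,1,2$, and
\[
Z_3U=\big(\nabla^\perp(\omega u),\nabla^\perp(\omega h)\big)=D_3U+\omega'(u,0,h,0)
\]
for admissible $U$. Since $\omega(0)=\omega''(0)=0$, each $Z_i$ preserves the divergence and boundary conditions. Clearly $\sum_i\|Z_iU\|\simeq\|U\|_\co$. No further cancellation is needed for these derivatives, because the large term costs only one $x$-derivative. Indeed, $1/\omega\le1+1/y$ and Hardy's inequality give
\begin{equation}\label{hardy}
\|(v,g)/\omega\|\lesssim\|U\|+\|\p_xU\|.
\end{equation}

\begin{lem}\label{comm}
Let $U$ be an admissible solution of \eqref{lin} with $U,\p_tU\in\mathcal Y$ and $U\in L^2(0,T;H^3)$. Then
\begin{equation}\label{H2}
\ep\|U\|_{H^2}+\|\nabla p\|\lesssim\|U\|_\co+\|F\|,
\end{equation}
and for $0\le i\le3$,
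\begin{equation}\label{Zi}
\big\|\cL Z_iU+(\nabla D_ip,0)\big\|\lesssim\|U\|_\co+\|F\|_\co .
\end{equation}
\end{lem}

\begin{proof}
We have
\[
\cA U=D_1U+(u^a-h^aJ)D_2U+\frac{v^a-g^aJ}{\omega}D_3U+(u-hJ)\p_xU^a+(v-gJ)\p_yU^a .
\]
By \eqref{coef}, the functions $u^a$, $h^a$, $v^a/\omega$, $g^a/\omega$, $\p_xU^a$ and their $D_i$-derivatives are bounded, and $|D_i\p_yU^a|\lesssim1/\omega$. The $D_i$ commute with each other. So for every $U$, admissible or not,
\begin{equation}\label{A}
\|\cA U\|+\|[D_i,\cA]U\|\lesssim\|U\|_\co+\|(v,g)/\omega\|.
\end{equation}
Now \eqref{H2} follows from \eqref{hardy}, \eqref{A} and the Stokes estimate \eqref{stokes}, applied to $(\nabla p,0)-B\Delta(\ep U)=F-\cA U$.

For $i\le2$, the expression in \eqref{Zi} equals $D_iF-[D_i,\cA]U$, which is controlled by \eqref{hardy} and \eqref{A}. For $i=3$ it contains in addition the terms
\[
-\ep B(2\omega'\p_y^2U+\omega''\p_yU)+(0,\omega'\p_yp,0,0)+\cL\big(\omega'(u,0,h,0)\big).
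\]
The field $\omega'(u,0,h,0)$ has no normal components. Hence, by \eqref{A}, these terms have norm $\lesssim\ep\|U\|_{H^2}+\|\nabla p\|+\|U\|_\co$, and \eqref{H2} applies.
\end{proof}

\subsection{Energy estimate for the remainder}

From now on $U=U^\ep-U^a$ and $F=-R-Q(U,U)$.

\begin{prop}\label{energy}
There is $T_*\in(0,T]$, independent of $\ep$, such that $\|U(t)\|_\co\lesssim\ep^{3/4}$ on $[0,T_*]$.
\end{prop}

\begin{proof}
Put $E=\sum_i\mathcal E[Z_iU]\simeq\|U\|_\co^2$ and $\Lambda=\sum_i\|Z_iU\|_{H^1}$. Note that $\|\nabla D_iU\|+\|D_i\nabla U\|\lesssim\Lambda$. The one-dimensional Sobolev inequalities
\[
\|f\|_{L^\infty_yL^2_x}^2\le2\|f\|\|\p_yf\|,\qquad\|f\|_{L^\infty_x}\lesssim\|f\|_{L^2_x}+\|\p_xf\|_{L^2_x}
\]
give $\|U\|_{L^\infty}+\|D_iU\|_{L^\infty_yL^2_x}\lesssim E^{1/4}\Lambda^{1/2}$ and $\|\nabla U\|_{L^2_yL^\infty_x}\lesssim\Lambda$. Therefore
\[
\|Q(U,U)\|_\co\lesssim\sum_i\Big(\|U\|_{L^\infty}\|D_i\nabla U\|+\|D_iU\|_{L^\infty_yL^2_x}\|\nabla U\|_{L^2_yL^\infty_x}\Big)\lesssim E^{1/4}\Lambda^{3/2}.
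\]
Apply Proposition \ref{key} to each $Z_iU$, and use \eqref{Zi}, \eqref{res} and Young's inequality:
\[
E'+c\,\ep\Lambda^2\le C\big(E+\ep^{3/2}+E^{3/4}\Lambda^{3/2}\big)\le c\,\ep\Lambda^2+C\big(E+\ep^{3/2}+\ep^{-3}E^3\big).
\]
For $Y=\ep^{-3/2}E$ this reads $Y'\le C(1+Y+Y^3)$, in which $\ep$ no longer appears. Since $U(0)=0$, the equation gives $\p_tU(0)=-\PP R(0)$, and so $Y(0)\le C$. Hence $Y$ is bounded on an interval $[0,T_*]$, with the bound and $T_*$ both independent of $\ep$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $t\le T_*$ and let $M=\ep^{1/4}\|U(t)\|_{H^2}$, which is finite. By Proposition \ref{energy}, the inequality \eqref{agmon}, and $\|\nabla U\|^2\lesssim\|U\|\|U\|_{H^2}$,
\[
\|U\|_{L^\infty}\lesssim\ep^{1/2}M^{1/4},\qquad\|\nabla U\|\lesssim\ep^{1/4}M^{1/2}.
\]
Inserting these bounds in \eqref{H2} gives
\[
\ep^{3/4}M\lesssim\|U\|_\co+\|R\|+\|U\|_{L^\infty}\|\nabla U\|\lesssim\ep^{3/4}\big(1+M^{3/4}\big).
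\]
Thus $M\lesssim1$, and $\|U^\ep-U^a\|_{L^\infty}\lesssim\ep^{1/2}$. By \eqref{corr} and \eqref{Ua}, $U^a$ differs from $U^0+(u_b,\sqrt\ep\,v_b,h_b,\sqrt\ep\,g_b)$ by $O(\ep^{1/2})$ in $L^\infty$. This proves \eqref{rate}.
\end{proof}

\begin{rem}
The difference in \eqref{rate} equals $\sqrt\ep\,U^1+O(\ep^{3/4})$ in $L^2(\Omega)$. So the exponent $1/2$ cannot be improved unless $U^1\equiv0$ on $[0,T_*]$.
\end{rem}

\appendix

\section{Estimate of the error caused by the approximation}\label{appA}

\begin{proof}[Proof of \eqref{res}]
The equations for $U^0$ and $U^1$ give
\[
R=\ep\big(Q(U^1,U^1)-B\Delta U^e\big)+R^L,\qquad R^L=\p_tU^L+Q(U^a,U^L)+Q(U^L,U^e)-\ep B\Delta U^L .
\]
The first part has conormal norm $O(\ep)$.

To treat $R^L$, write $f=\cO(w)$ if $|D_if|\lesssim w$ for $0\le i\le3$, profiles being evaluated at $\eta=y/\sqrt\ep$. Such bounds can be multiplied. Let $W_b=W^p-\ol{U^0}=(u_b,0,h_b,0)$. On profiles $D_3=(\omega/y)\,\eta\p_\eta$, so \eqref{decay} and \eqref{corr} give
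\[
\p_{tx\eta}^\alpha W_b=\cO(\we^{-8}),\qquad\p_{tx\eta}^\alpha(U^L-W_b)=\cO(\sqrt\ep\,\we^{-8}),\qquad|\alpha|\le2.
\]
If $f(t,x,y)$ has bounded derivatives up to order three, Taylor's formula shows that $f-\ol f=\cO(\sqrt\ep\,\we)$ and $f-\ol f-y\,\ol{\p_yf}=\cO(\ep\we^2)$. Apply this to the inner flows, and use \eqref{vp} and the boundary values of $U^1$. We find
\begin{gather*}
\big(u^a,\ep^{-1/2}v^a,h^a,\ep^{-1/2}g^a\big)=(u^p,v^p,h^p,g^p)+\cO(\sqrt\ep\,\we^2),\\
\p_xU^e=\p_x\ol{U^0}+\cO(\sqrt\ep\,\we),\qquad\p_yU^e=\cO(1),\qquad(u^p,v^p,h^p,g^p)=\cO(\we).
\end{gather*}
Consequently, up to $\cO(\sqrt\ep\,\we^{-6})$, the term $R^L$ equals
\[
\p_tW_b+(u^p-h^pJ)\p_xW_b+(v^p-g^pJ)\p_\eta W_b+(u_b-h_bJ)\p_x\ol{U^0}-B\p_\eta^2W_b .
\]
This is the difference of the left sides of \eqref{prandtl} and \eqref{bern}, so it vanishes. Since $\|\langle y/\sqrt\ep\rangle^{-6}\|\lesssim\ep^{1/4}$, we get $\|R^L\|_\co\lesssim\ep^{3/4}$.
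\end{proof}

\section{Two elementary inequalities}

Both inequalities below are classical. We include proofs for the domain $\Omega$.

\begin{lem}
For admissible $U$, $\nabla q\in L^2(\Omega)$ and $f\in H^2(\Omega)$,
\begin{gather}
\|U\|_{H^2}+\|\nabla q\|\lesssim\|(\nabla q,0)-B\Delta U\|+\|U\|,\label{stokes}\\
\|f\|_{L^\infty}\lesssim\big(\|f\|+\|\p_xf\|\big)^{3/4}\|f\|_{H^2}^{1/4}.\label{agmon}
\end{gather}
\end{lem}

\begin{proof}
The magnetic part of \eqref{stokes} follows by reflecting $h$ evenly and $g$ oddly. For the velocity, we may take $\mu=1$ and consider one Fourier mode in $x$ at a time. Let $\mathbf f=\nabla q-\Delta\bu$. For the zero mode $v=0$ and $\mathbf f=(-u_{yy},q_y)$, so the claim is clear.

For the other modes, testing with $\p_x^2\bu$ gives $\|\nabla\p_x\bu\|\le\|\mathbf f\|$. As $v_{yy}=-u_{xy}$, the equation then gives $\|q_y\|+\|q_x-u_{yy}\|\lesssim\|\mathbf f\|$. Integration by parts in $y$ and the trace inequality yield
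\[
|(q_x,u_{yy})|\le\|q_y\|\|u_{xy}\|+2\big(\|q_x\|\|q_y\|\|u_{xy}\|\|u_{yy}\|\big)^{1/2}.
\]
Hence $\|q_x\|^2+\|u_{yy}\|^2\lesssim\|\mathbf f\|^2+\|\mathbf f\|(\|q_x\|+\|u_{yy}\|)$, which proves \eqref{stokes}.

For \eqref{agmon}, extend $f$ to $\mathbb T\times\mathbb R$ by $f(x,-y)=3f(x,y)-2f(x,2y)$. For $\lambda>0$,
\[
\sum_{k\in\mathbb Z}\int_{\mathbb R}\frac{d\xi}{1+k^2+\lambda^2\xi^4}=C\lambda^{-1/2}\sum_{k\in\mathbb Z}(1+k^2)^{-3/4}\lesssim\lambda^{-1/2}.
\]
By Fourier inversion and the Cauchy--Schwarz inequality, $\|f\|_{L^\infty}\lesssim\lambda^{-1/4}(\|f\|+\|\p_xf\|+\lambda\|\p_y^2f\|)$. Choose $\lambda=(\|f\|+\|\p_xf\|)/\|f\|_{H^2}$.
\end{proof}

\end{document}
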